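\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{Rq}[theo]{Remark}

\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}

\title[Law of large numbers for branching measure-valued processes]{A first moment proof of the law of large numbers for some branching measure-valued processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cloez's law of large numbers for particle systems with spatial motion and nonlocal branching. The second moment computation is replaced by an elementary inequality between two Laplace transforms. It shows that the fluctuations of the empirical measure are controlled by those of the additive martingale, which vanish because this martingale converges. The two moment assumptions of the original theorem are not needed.
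\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section{Introduction}

This note is about the long time behaviour of a population whose individuals carry a characteristic, such as a size or a position, and divide at a rate which depends on it. Cloez \cite[Theorem 1.1]{C} proved that the empirical measure of such a population, suitably rescaled, converges in probability as soon as an auxiliary Markov process is ergodic and two moment bounds hold. Our aim is to prove this theorem with first moments only. We keep the model of \cite{C} and most of its notation:
\begin{itemize}
\item $\V_t$ is the set of individuals living at time $t$, and $N_t$ is its cardinality;
\item $X^u_t$ is the characteristic of $u\in\V_t$, a point of a closed set $E\subset\R^d$;
\item $\mathbf{Z}_t(g)=\sum_{u\in\V_t}g(X^u_t)$ is the empirical measure applied to a function $g$.
\end{itemize}
The population stems from one ancestor and obeys the following rules.
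\begin{itemize}
\item Between birth and death, a characteristic moves as an $E$-valued diffusion $X$ with generator $G=b\cdot\nabla+\sigma\Delta$, where $b$ is smooth and $\sigma\geq0$.
\item An individual at $x$ dies at rate $r(x)$, where $r\geq 0$ is measurable and locally bounded.
\item If it dies at $x$, it leaves $k$ children with probability $p_k(x)$. They are placed at the points $F^{(k)}_j(x,\Theta)$, $1\leq j\leq k$, where $\Theta$ is uniform on $[0,1]$ and the maps $p_k$, $F_j^{(k)}$ are measurable.
\item Given their birth places, the children follow the same rules independently.
\end{itemize}
The mean behaviour is governed by the operator
$$
\mathcal{G}g=Gg+Qg-rg,\qquad\text{where}\quad Qg(x)=r(x)\sum_{k\geq0}p_k(x)\sum_{j=1}^k\int_0^1 g\big(F^{(k)}_j(x,\theta)\big)\,d\theta .
$$
Let $V>0$ be a $C^2$ function, not necessarily bounded, such that $\mathcal{G}V=\lambda_0V$. (If $\sigma=0$, class $C^1$ is enough.) The auxiliary process $Y$ of \cite{C} has generator $M+J$, where
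$$
Mf=\frac{G(Vf)-fGV}{V}=Gf+2\sigma\frac{\nabla V}{V}\cdot\nabla f,
\qquad Jf=\frac{Q(Vf)}{V}-\Lambda f,\qquad \Lambda=\frac{QV}{V}.
$$
In words, $Y$ follows the diffusion generated by $M$ and, at rate $\Lambda$, jumps according to the probability kernel $f\mapsto Q(Vf)/QV$. Set $P_tf(x)=\E_x[f(Y_t)]$, where $f(Y_t)=0$ if the diffusion has exploded or the jumps have accumulated by time $t$. We call $Y$ \emph{ergodic}, with invariant probability measure $\pi$, if
\begin{equation}\label{eq:erg}
\forall x\in E,\qquad \lim_{t\to+\infty}P_tf(x)=\pi(f)
\end{equation}
for every bounded continuous $f$. Since $P_t1$ is non-increasing in $t$, this implies $P_t1=1$.

\begin{theo}[Long time behaviour without moment conditions]\label{th:main}
Suppose that
\begin{itemize}
\item the ancestor starts from a fixed point $x_0\in E$;
\item for each $t\geq 0$, $N_t$ is almost surely finite;
\item $\mathcal{G}V=\lambda_0V$, with $V>0$ and $\lambda_0>0$;
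\item $Y$ is ergodic, with invariant measure $\pi$.
\end{itemize}
Then $W_t=e^{-\lambda_0t}\mathbf{Z}_t(V)$ converges in probability to a finite random variable $W$. Let $g$ be a measurable function such that $f=g/V$ is bounded and satisfies \eqref{eq:erg}. Then
\begin{equation}\label{eq:lln}
\lim_{t\to+\infty}e^{-\lambda_0t}\sum_{u\in\V_t}g(X^u_t)=W\int\frac gV\,d\pi\quad\text{in probability}.
\end{equation}
When $\inf V>0$, we also have, with the convention $0/0=0$,
\begin{equation}\label{eq:ratio}
\lim_{t\to+\infty}\frac{\1_{W\neq0}}{N_t}\sum_{u\in\V_t}g(X^u_t)=\1_{W\neq0}\int\frac gV\,d\pi\Big/\int\frac1V\,d\pi\quad\text{in probability}.
\end{equation}
\end{theo}

This statement contains \cite[Theorem 1.1]{C}. Indeed:
\begin{itemize}
\item That theorem also assumes $\E[V^2(Y_t)]\leq Ce^{\alpha t}$ for some $\alpha<\lambda_0$, and a similar bound for pairs of siblings. We drop both. The first one forces $\lambda_0>0$, since otherwise $\E[1\wedge V^2(Y_t)]$ would tend to $0$ and not to $\pi(1\wedge V^2)>0$.
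\item Every continuous $g$ with $|g|\leq CV$ is covered, and this is the case treated in the proof given in \cite{C}. If ergodicity is understood in total variation, or merely setwise, then every measurable $g$ with $|g|\leq CV$ is covered. Under weak convergence alone, \eqref{eq:lln} can fail for discontinuous $g$; see Section \ref{sec:counter}.
\item The definition of $W$ in \cite{C} carries a factor $V(x_0)^{-1}$. The choice $g=V$ in \eqref{eq:lln} shows that it has to be removed.
\end{itemize}

The proofs known to us of results of this type estimate the fluctuations by means of an integrability assumption. In \cite{C}, as in \cite{BDMT,JS,Mar}, one computes a variance by summing over the common ancestor of two individuals. This requires a many-to-two formula, obtained in \cite{C} from a formula over the whole tree and a formula for forks. Estimates in $L^p$, $p>1$, are used in \cite{EHK,VZ}, and truncation under an $L\log L$ condition is used in \cite{AH,BBC,VZ}. Several of these works reach conclusions that we do not consider, such as almost sure convergence or the non-degeneracy of $W$. With finitely many types, the convergence of the type proportions is known to need only finite means \cite{KLPP}.

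Our argument makes no such estimate. We cut the population at an intermediate time $s$, as in \cite{AH,EHK}. If $0\leq g\leq V$, the left-hand side of \eqref{eq:lln} becomes a sum of conditionally independent terms, each dominated by the corresponding term of $W_t$. For large $s$, the martingale hardly moves after time $s$. Lemma \ref{lem:comp} transfers this concentration to the dominated sum.

The use of conditional Laplace transforms to obtain convergence in probability is borrowed from Boutaud and Maillard \cite{BM}. They bound these transforms through truncated first moments and a spine decomposition, whereas we compare them with the transform of the martingale. Lemma \ref{lem:comp} itself is a quantitative relative of the classical criteria for the weak law of large numbers for triangular arrays \cite{GK}.

\medskip
\textbf{Outline.} Section \ref{sec:prelim} contains the comparison inequality. In Section \ref{sec:long}, we prove the many-to-one formula and then Theorem \ref{th:main}. Apart from textbook facts (the branching property, the It\^o and Girsanov formulas, martingale convergence), no outside result is used. Section \ref{sec:ex} gives two examples, which play no role in the proof.

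\section{Preliminaries}\label{sec:prelim}

Let $\phi(z)=e^{-z}-1+z$. This function is convex and positive outside $0$, where it vanishes. Moreover $\phi(-\varepsilon)\geq\phi(\varepsilon)$ for $\varepsilon>0$. Hence $\phi(z)\geq\phi(\varepsilon)>0$ whenever $|z|\geq\varepsilon$.

\begin{lem}[Concentration passes to dominated sums]\label{lem:comp}
Let $(\xi_i,\zeta_i)_{i\in I}$ be finitely many independent pairs of random variables, with $0\leq\xi_i\leq\zeta_i$ and $\E[\zeta_i]\leq\eta<+\infty$. Put $S=\sum_i\xi_i$ and $T=\sum_i\zeta_i$. Then, for all $\varepsilon>0$,
$$
\phi(\varepsilon)\,\p\big(|S-\E[S]|\geq\varepsilon\big)\leq\exp\big(e^{\eta}\,\E[T]\big)\,\E\big[e^{-T}\big]-1 .
$$
\end{lem}

\begin{proof}
The map $z\mapsto e^{-z}$ is $1$-Lipschitz on $\R_+$, and $\E[e^{-\zeta_i}]\geq e^{-\eta}$ by Jensen's inequality. Therefore
$$
\frac{\E[e^{-\xi_i}]}{\E[e^{-\zeta_i}]}\leq1+\frac{\E[\zeta_i-\xi_i]}{\E[e^{-\zeta_i}]}\leq\exp\big(e^{\eta}\,\E[\zeta_i-\xi_i]\big).
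$$
Take the product over $i$ and use $e^{\E[S]}\leq\exp(e^\eta\,\E[S])$. This gives
$$
\E\big[e^{-(S-\E[S])}\big]\leq\exp\big(e^{\eta}\,\E[T]\big)\,\E\big[e^{-T}\big].
$$
The left-hand side equals $1+\E[\phi(S-\E[S])]$, and Markov's inequality concludes.
\end{proof}

\section{Long time behaviour}\label{sec:long}

We write $\p_x$ when the ancestor, or the process under consideration, starts from $x$, and $\p=\p_{x_0}$. Let $\F_s$ be the history of the population up to time $s$. By the branching property, conditionally on $\F_s$, the families issued from the individuals $u\in\V_s$ are independent, with respective laws $\p_{X^u_s}$. For measurable $f$, bounded or non-negative, we set
$$
W_t(f)=e^{-\lambda_0t}\,\mathbf{Z}_t(Vf),\qquad\text{so that}\quad W_t=W_t(1).
$$

\subsection{Eigenelements and auxiliary process}

The next formula is \cite[Lemma 3.3]{C}. We prove it by matching the generations of the tree with the jumps of $Y$, using the usual $h$-transform of a diffusion \cite[Chapter 4]{P}. This avoids any uniqueness question for the evolution equation.

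\begin{lem}[Many-to-one formula]\label{lem:mto}
If $V>0$ and $\mathcal{G}V=\lambda_0V$, then for all measurable $f\geq0$, $x\in E$ and $t\geq0$,
$$
\E_x[W_t(f)]=V(x)\,P_tf(x).
$$
\end{lem}

\begin{proof}
Let $\widetilde X$ be the diffusion generated by $M$, up to its explosion time $\tau$. Put
$$
K_tf(x)=\E_x\Big[f(X_t)e^{-\int_0^tr(X_s)ds}\Big],\qquad
\widetilde K_tf(x)=\E_x\Big[f(\widetilde X_t)e^{-\int_0^t\Lambda(\widetilde X_s)ds}\1_{t<\tau}\Big],
$$
and $L_t=V(x)^{-1}V(X_t)\exp\big(-\int_0^t(GV/V)(X_s)\,ds\big)$. For every non-negative functional $\Phi$ of the path on $[0,t]$, we have
$$
\E_x[\Phi(\widetilde X)\1_{t<\tau}]=\E_x[\Phi(X)L_t].
$$
Indeed, if $\sigma=0$ then $L=1$ and $\widetilde X=X$. If $\sigma>0$ then $E=\R^d$, because $X_t$ has full support. By It\^o's formula, $L$ is the stochastic exponential of $\sqrt{2\sigma}\int\nabla\log V(X_s)\cdot dB_s$, where $B$ is the Brownian motion driving $X$. As the drifts are locally Lipschitz, Girsanov's theorem gives the identity for paths which stay in a given ball. We then let the radius increase to infinity.

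The eigenvalue equation reads $GV/V+\Lambda=\lambda_0+r$, so the identity above yields
\begin{equation}\label{eq:doob}
V\,\widetilde K_tf=e^{-\lambda_0t}K_t(Vf).
\end{equation}
Let $a^n_t(x)$ be the contribution of the $n$-th generation to $\E_x[\mathbf{Z}_t(Vf)]$. Let $c^n_t(x)$ be the contribution to $P_tf(x)$ of the paths of $Y$ whose jump clock rings exactly $n$ times in $[0,t]$. Then $a^0_t=K_t(Vf)$ and $c^0_t=\widetilde K_tf$. Conditioning on the first division, and on the first jump, gives
$$
a^{n+1}_t=\int_0^tK_s\big(Qa^n_{t-s}\big)\,ds,\qquad
c^{n+1}_t=\int_0^t\widetilde K_s\Big(\frac{Q(Vc^n_{t-s})}{V}\Big)\,ds .
$$
By \eqref{eq:doob} and induction, $Vc^n_t=e^{-\lambda_0t}a^n_t$ for all $n$. It remains to sum over $n$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

By Lemma \ref{lem:mto} and the branching property, $\E[W_t\,|\,\F_s]=W_s(P_{t-s}1)=W_s$ for $s\leq t$. So $(W_t)_{t\geq0}$ is a non-negative martingale, and it converges in probability to a finite limit $W$.

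Let $f=g/V$. We must show that $W_t(f)\to\pi(f)W$. This holds for constant $f$, so by linearity we may assume $0\leq f\leq1$. Fix $\varepsilon>0$.

\medskip
\emph{Step 1: no individual carries a macroscopic weight.} Let $\eta_s=\max_{u\in\V_s}e^{-\lambda_0s}V(X^u_s)$, with $\max\emptyset=0$. For $\delta>0$, Lemma \ref{lem:mto} gives
$$
\delta\,\p(\eta_s>\delta)\leq\E\big[W_s(\1_{\{V>\delta e^{\lambda_0s}\}})\big]=V(x_0)\,\p\big(V(Y_s)>\delta e^{\lambda_0s}\big).
$$
The right-hand side tends to $0$, since $V(Y_s)$ converges in law and $\lambda_0>0$. Thus $\eta_s\to0$ in probability.

\medskip
\emph{Step 2: comparison with the martingale.} Let $s\leq t$. For $u\in\V_s$, denote by $\xi_u$ and $\zeta_u$ the contributions of the family of $u$ to $W_t(f)$ and to $W_t$. Given $\F_s$, these pairs are independent, $0\leq\xi_u\leq\zeta_u$, and by Lemma \ref{lem:mto},
$$
\E[\xi_u\,|\,\F_s]=e^{-\lambda_0s}V(X^u_s)P_{t-s}f(X^u_s),\qquad
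\E[\zeta_u\,|\,\F_s]=e^{-\lambda_0s}V(X^u_s)\leq\eta_s .
$$
Lemma \ref{lem:comp}, applied conditionally on $\F_s$, gives
\begin{equation}\label{eq:key}
\phi(\varepsilon)\,\p\big(|W_t(f)-W_s(P_{t-s}f)|\geq\varepsilon\,\big|\,\F_s\big)\leq\exp\big(e^{\eta_s}W_s\big)\,\E\big[e^{-W_t}\,\big|\,\F_s\big]-1 .
\end{equation}
Let $s$ and $t\geq s$ tend to infinity. By Step 1, the first factor on the right tends to $e^{W}$ in probability. The second one tends to $e^{-W}$, since its distance to $e^{-W_s}$ in $L^1$ is at most $\E|e^{-W_t}-e^{-W_s}|$, which vanishes by bounded convergence. Hence the right-hand side of \eqref{eq:key} tends to $0$ in probability. A conditional probability is bounded by $1$, so we can take expectations:
\begin{equation}\label{eq:unif}
\lim_{s\to+\infty}\ \sup_{t\geq s}\ \p\big(|W_t(f)-W_s(P_{t-s}f)|\geq\varepsilon\big)=0 .
\end{equation}

\medskip
\emph{Step 3: ergodicity.} For fixed $s$, the set $\V_s$ is finite, so \eqref{eq:erg} shows that $W_s(P_{t-s}f)\to\pi(f)W_s$ almost surely as $t\to+\infty$. Consequently,
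\begin{align*}
\limsup_{t\to+\infty}\p\big(|W_t(f)-\pi(f)W|\geq3\varepsilon\big)
&\leq\sup_{t\geq s}\p\big(|W_t(f)-W_s(P_{t-s}f)|\geq\varepsilon\big)\\
&\quad+\p\big(|W_s-W|\geq\varepsilon\big).
\end{align*}
Letting $s\to+\infty$ and using \eqref{eq:unif}, we obtain \eqref{eq:lln}.

Finally, if $\inf V>0$ then $1/V$ is bounded and continuous. So \eqref{eq:lln} applies to $g=1$ and gives $e^{-\lambda_0t}N_t\to W\pi(1/V)$ in probability, with $\pi(1/V)>0$. Taking the quotient on the event $\{W\neq0\}$ proves \eqref{eq:ratio}. \qed

\begin{Rq}[What moment conditions add]
Like \cite[Theorem 1.1]{C}, Theorem \ref{th:main} does not assert that $\p(W>0)>0$. This can fail under our assumptions, as for a Galton--Watson tree without the $L\log L$ condition. If the martingale is uniformly integrable, or bounded in $L^2$, then the bound $|W_t(f)|\leq\Vert f\Vert_\infty W_t$ shows that \eqref{eq:lln} also holds in $L^1$, or in $L^2$ respectively.
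\end{Rq}

\begin{Rq}[Other motions]
The form of $G$ is used only to prove \eqref{eq:doob}. The proof therefore applies to any branching Markov process for which Lemma \ref{lem:mto} holds with an ergodic $Y$ and a continuous $V>0$. It needs no Feller property, no rate in \eqref{eq:erg} and no uniformity in $x$.
\end{Rq}

\section{Two examples}\label{sec:ex}

\subsection{Ornstein--Uhlenbeck motion with quadratic division rate}

This model appears in \cite{EHK,C}. Take $E=\R$, $Gf=\frac12f''-\kappa xf'$ with $\kappa>0$, and local binary branching at rate $r(x)=cx^2+a$, where $a\geq0$ and $0<c<\kappa^2/2$. Put $\rho=\sqrt{\kappa^2-2c}$ and $\Gamma=(\kappa-\rho)/2$. Then $V(x)=e^{\Gamma x^2}$ is an eigenvector, with $\lambda_0=\Gamma+a$. The auxiliary process is the Ornstein--Uhlenbeck process with drift $-\rho x$, which converges in total variation to $\mathcal N(0,1/(2\rho))$. Since $V\geq1$, Lemma \ref{lem:mto} shows that $\E[N_t]<+\infty$. By Theorem \ref{th:main}, on $\{W\neq0\}$ and for every measurable $g$ with $|g|\leq CV$,
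$$
\lim_{t\to+\infty}\frac{\mathbf{Z}_t(g)}{N_t}=\sqrt{\frac{\kappa+\rho}{2\pi}}\int_\R g(y)\,e^{-(\kappa+\rho)y^2/2}\,dy\quad\text{in probability}.
$$
When $c>3\kappa^2/8$, we have $2\Gamma>\rho$, so $\E[V^2(Y_t)]=+\infty$ for large $t$. This range thus lies outside the assumptions of \cite[Theorem 1.1]{C}. For continuous compactly supported $g$, the limit \eqref{eq:lln} is known in this model to hold almost surely \cite{EHK}.

\subsection{A discontinuous test function}\label{sec:counter}

Take $E=[0,1]$, $G=0$, $r=1$, $p_2=1$, and place the children of an individual at $x$ at the points $x/2$ and $(x+1)/2$. Then $V=1$, $\lambda_0=1$, and both moment conditions of \cite{C} hold. Each jump of $Y$ inserts a fair random digit at the head of its binary expansion, so $Y$ converges weakly to the Lebesgue measure $\pi$ from every starting point. Start from $x_0=0$ and let $g=\1_{\mathbb{Q}}$. All the characteristics are rational and $N$ is a Yule process, so $e^{-t}\mathbf{Z}_t(g)=e^{-t}N_t\to W>0$ almost surely, whereas $\pi(g)=0$. The requirement that $g/V$ satisfy \eqref{eq:erg} therefore cannot be omitted.

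\end{document}
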